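\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HE}{\textbf{(HE)}}
\newcommand{\HR}[1]{\textbf{(HR}$_{#1}$\textbf{)}}

\begin{document}
\title[Sharp weak rates for the Euler-type scheme of a skew diffusion]{A density expansion and sharp weak rates for the Euler-type scheme of a skew diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a skew diffusion with bounded drift and $\eta$-H\"older diffusion coefficient, Frikha bounded the density error of an Euler-type scheme of step $h$ by $h^{\eta/2}$. We identify the leading terms of this error, assuming only that the diffusion coefficient is uniformly continuous: the scheme is close to the skew diffusion whose diffusion coefficient is an explicit local average of the original one. If the drift is $\gamma$-H\"older, $0\le\gamma\le\eta$, it follows that the error in Kolmogorov distance is of order $h^{(\eta+\gamma)/2}$, and so is the density error after an explicit correction. For $\gamma=\eta$ this doubles the known order, even for the classical Euler scheme. Both rates $h^{\eta/2}$ and $h^{(\eta+\gamma)/2}$ are optimal. Without local time, the doubling holds in every dimension for smooth test functions, up to an arbitrarily small loss.
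\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the problem}
Let $\alpha\in(0,1)$ and let $X$ be the real-valued skew diffusion
\begin{equation}\label{sde}
X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+(2\alpha-1)L^0_t(X).
\end{equation}
Here $W$ is a Brownian motion and $L^0$ denotes symmetric local time at $0$. The equation is weakly well posed when $b$ is bounded and $a=\sigma^2$ is bounded and bounded away from zero \cite{LG}. See \cite{HS,Lej} for the skew Brownian motion, which is the case $b=0$, $\sigma=1$.

Fix $T>0$ and put $h=T/N$, $t_n=nh$. Frikha \cite{Fr} studied the scheme defined by $X^N_0=x$ and
\begin{equation}\label{scheme}
dX^N_t=b(X^N_{t_n})\,dt+\sigma(X^N_{t_n})\,dW_t+(2\alpha-1)\,dL^0_t(X^N),\qquad t\in[t_n,t_{n+1}].
\end{equation}
Each step is a skew Brownian motion with constant coefficients and can be sampled exactly \cite{EM}. For $\alpha=1/2$, \eqref{scheme} is the Euler--Maruyama scheme. We write $p(t,x,\cdot)$ and $p_N(t,x,\cdot)$ for the densities of $X_t$ and $X^N_t$. Our subject is the difference $p_N-p$, together with the weak error
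\[
\cE_t(f)=\E_x[f(X^N_t)]-\E_x[f(X_t)].
\]

For $\alpha=1/2$ and smooth coefficients, both errors have expansions with a leading term of order $h$; see Talay and Tubaro \cite{TT}, Bally and Talay \cite{BT}, and Konakov and Mammen \cite{KMa}. For $\eta$-H\"older coefficients, Mikulevi\v{c}ius and Platen \cite{MP} proved that $\cE_T(f)=O(h^{\eta/2})$ when $f\in C_b^{2+\eta}$. Konakov and Menozzi \cite{KM} extended this to H\"older test functions and obtained $h^{\eta/2-o(1)}$ for the densities. The main theorem of \cite{Fr} allows any $\alpha\in(0,1)$, any bounded measurable $b$ and any uniformly elliptic, bounded, $\eta$-H\"older $a$. It states that, at grid times,
\begin{equation}\label{frikha}
|(p_N-p)(t,x,y)|\le Ch^{\eta/2}g_{ct}(y-x),
\end{equation}
where $g_t$ is the centred Gaussian density of variance $t$.

Better rates have since been found for irregular drifts, when there is no local time and the diffusion coefficient is constant or smooth. With additive noise, Bencheikh and Jourdain \cite{BJ} obtained the order $1/2$ in total variation for bounded drifts. For $\gamma$-H\"older drifts, Holland \cite{Ho} obtained almost $(1+\gamma)/2$ when $\sigma\in C^{1,1}$. Again with additive noise, Fitoussi and Menozzi \cite{FM} obtained $(1+\gamma)/2$ for the densities, and Jourdain and Menozzi \cite{JM} recently improved this order for test functions as regular as the drift. For a diffusion coefficient that is only $\eta$-H\"older, we know of no order better than $\eta/2$.

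We prove an expansion of $p_N-p$ with two explicit leading terms, under weaker assumptions than those of \cite{Fr}. The first term is a local correction at the terminal point. It makes \eqref{frikha} optimal, but it nearly averages out against a test function. The second term is an additional drift, created by the joint oscillations of $a$ and $b$ at scale $\sqrt h$. It determines the weak order, which is $(\eta+\gamma)/2$ for a $\gamma$-H\"older drift with $\gamma\le\eta$.

The proof compares the scheme with a modified equation. This is the viewpoint of backward error analysis, developed for smooth coefficients in \cite{Sh,DF}. We replace the parametrix series of \cite{Fr} by resolvents and contour integrals, as in the numerical analysis of parabolic equations \cite{Th}, and we use the exponential weights of Davies \cite{Da}. The idea that regularity of the law can compensate for a rough coefficient is already central to \cite{BJ,FM,JM}. The new ingredients are the choice of the averaged coefficient, which makes the modified speed measure almost invariant for the scheme (Lemma \ref{lem:inv}), and the use of symmetrization to gain a second increment of the coefficients.

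Section \ref{sec:ass} fixes the assumptions and Section \ref{sec:main} contains the statements. They are proved in Section \ref{sec:proofs}, with the technical lemmas collected in Section \ref{sec:app}.

\subsection{Assumptions and notations}\label{sec:ass}
The first assumption below is always in force. The second only serves to turn our bounds into powers of $h$.

\medskip\noindent\HE{} The function $a$ is uniformly continuous, $b$ is Borel, and for some $\lambda>1$ one has $\lambda^{-1}\le a\le\lambda$ and $|b|\le\lambda$.

\medskip\noindent\HR{\eta,\gamma} With $\eta\in(0,1]$ and $\gamma\in[0,\eta]$, there is $L$ such that $|a(x)-a(y)|\le L|x-y|^\eta$ and $|b(x)-b(y)|\le L|x-y|^\gamma$ for $x\neq y$.

\medskip
The case $\gamma=0$ imposes no regularity on $b$ and is the setting of \cite{Fr}. For a function $f$ we put $\omega_f=\sup\{|f(x)-f(y)|:|x-y|\le\sqrt h\}$, so that
\[
|f(x)-f(y)|\le\omega_f\,(1+|x-y|/\sqrt h).
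\]
Errors are measured by
\[
\eps=\omega_a+\sqrt h,\qquad \rho=\eps^2+\sqrt h\,\omega_b,\qquad \rho_t=\rho+\eps\sqrt{h/t}.
\]
Unless otherwise stated, $C$ and $c$ are large constants that depend only on $\lambda,\alpha,T$ and may increase from one occurrence to the next. We write $\R^*=\R\setminus\{0\}$, $|df|$ for the variation measure of $f$, and $\|f\|_{BV}=|f|_\infty+\int|df|$. Finally, $\theta=2\alpha-1$ and $r(x)=1+\theta\sgn(x)$.

\section{Main results}\label{sec:main}
We first define the averaged coefficient. With an even function $f$ we associate the kernel
\[
f^\sharp(x,y)=f(y-x)+\theta\sgn(y)f(|x|+|y|).
\]
For instance, $g_t^\sharp$ is the transition density of the skew Brownian motion \cite{Lej}. Let
\[
\Psi(z)=\frac{z}{e^z-1},\qquad k_\tau(x)=\frac1{2\pi}\int_\R e^{i\xi x}\,\Psi(\tau\xi^2/2)\,d\xi\qquad(\tau>0).
\]
The function $k_\tau$ is even, has integral one and decays exponentially at scale $\sqrt\tau$. We set
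\[
\bar a(x)=\int_\R k^\sharp_{a(x)h}(x,y)\,a(y)\,dy.
\]
One has $|\bar a-a|\le C\omega_a$, so $\bar a$ is uniformly elliptic when $\eps$ is small. Let $\bar p$ be the transition density of \eqref{sde} with $a$ replaced by $\bar a$, and with the same $b$ and $\alpha$. All densities are taken continuous in $y\in\R^*$.

\begin{thm}[Modified equation]\label{thm:mod}
Assume \HE. There is $\eps_0=\eps_0(\lambda,\alpha,T)>0$ such that, if $\eps\le\eps_0$, then for all $t\in\{t_1,\dots,t_N\}$ and $(x,y)\in\R\times\R^*$,
\[
|(p_N-\bar p)(t,x,y)|\le C\rho_t\,g_{ct}(y-x).
\]
\end{thm}

Our main result expresses the error through the original diffusion. Define
\begin{gather*}
\Lambda_hf(x)=\frac1{2a(x)}\int_\R k^\sharp_{a(x)h}(x,y)\,(a(y)-a(x))\,(f(y)-f(x))\,dy,\\
\chi_h=1-\bar a/a,\qquad b_h=\Lambda_hb.
\end{gather*}
Then $|\chi_h|\le C\omega_a$ and $|\Lambda_hf|\le C\omega_a\omega_f$.

\begin{thm}[Expansion of the density error]\label{thm:exp}
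In the setting of Theorem \ref{thm:mod},
\[
(p_N-p)(t,x,y)=\chi_h(y)\,p(t,x,y)+\int_0^t\!\!\int_\R p(s,x,z)\,b_h(z)\,\partial_zp(t-s,z,y)\,dz\,ds+\mathcal R_N(t,x,y),
\]
where $|\mathcal R_N(t,x,y)|\le C\rho_t\,g_{ct}(y-x)$.
\end{thm}

\begin{cor}[Rates of convergence]\label{cor}
In the same setting, let $\Delta_t=\eps\,(\eps+\omega_b+\sqrt{h/t})$. Then:
\begin{enumerate}
\item[(i)] $|(p_N-p)(t,x,y)|\le C\eps\,g_{ct}(y-x)$;
\item[(ii)] $|p_N(t,x,y)-(1+\chi_h(y))\,p(t,x,y)|\le C\Delta_t\,g_{ct}(y-x)$;
\item[(iii)] for bounded Borel $f$, $|\cE_t(f)|\le C\Delta_t\|f\|_{BV}$ and $|\cE_t(f)|\le C(\Delta_t|f|_\infty+\omega_a\omega_f)$.
\end{enumerate}
In particular, under \HR{\eta,\gamma} and with $C$ depending also on $L,\eta,\gamma$, one has $\Delta_T\le Ch^{(\eta+\gamma)/2}$ and
\[
\sup_{x,y\in\R}\big|\mathbb P_x(X_T^N\le y)-\mathbb P_x(X_T\le y)\big|\le Ch^{(\eta+\gamma)/2}.
\]
\end{cor}

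Neither exponent can be increased, whatever the value of $\alpha$.

\begin{thm}[Optimality]\label{thm:low}
Let $\alpha\in(0,1)$, $T>0$, $\eta\in(0,1]$ and $\gamma\in[0,\eta]$.
\begin{enumerate}
\item[(i)] If $b=0$ and $a(y)=1+\min(|y-1|^\eta,1)$, then $h^{-\eta/2}(p_N-p)(T,1,1)$ has a nonzero limit as $N\to\infty$.
\item[(ii)] Let $x=0$ and $\lambda=2$. There are $L,c_0>0$ such that, for every large $N$, some pair $(a,b)$ satisfying \HE{} and \HR{\eta,\gamma} has
\[
\cE_T(\arctan)\ge c_0\,h^{(\eta+\gamma)/2}.
\]
If $0<\gamma\le\eta<1$, a single pair satisfies this inequality for infinitely many $N$.
\end{enumerate}
\end{thm}

Without local time, the gain is not restricted to dimension one.

\begin{thm}[Brownian equations in $\R^d$]\label{thm:d}
Let $\eta\in(0,1)$. Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ be bounded and $\eta$-H\"older, with $\sigma\sigma^*$ uniformly elliptic. Let $X^N$ be the Euler scheme of $dX_t=b(X_t)dt+\sigma(X_t)dW_t$. Then $\cE_T(f)=O(h^{\eta'})$ for every $f\in C_b^{2+\eta}(\R^d)$ and every $\eta'<\eta$.
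\end{thm}

\begin{rem}
Corollary \ref{cor}(i) contains \eqref{frikha}. Indeed, under \HR{\eta,0} the condition $\eps\le\eps_0$ excludes only finitely many $N$, and for these the bound $p+p_N\le C^Ng_{ct}$ suffices. It also extends \eqref{frikha} to an arbitrary modulus of continuity, with no Dini condition and no logarithmic loss. For lattice discretizations, bounds in terms of the modulus of continuity are discussed in \cite[Chapter 7]{Al}.
\end{rem}

\begin{rem}
Under \HR{\eta,\gamma} one has $\rho_T=O(h^\eta+h^{(1+\gamma)/2})$. Hence, under exactly the assumptions of \cite{Fr}, the remainder in Theorem \ref{thm:exp} is $O(h^{\min(\eta,1/2)})$ at time $T$. The only case in which our remainder bound is not $o(h^{\eta/2})$ is $(\eta,\gamma)=(1,0)$. At the other extreme, bounded Lipschitz coefficients give order one in Kolmogorov distance. Theorem \ref{thm:low}(ii) shows that the regularity of the drift, which does not appear in \eqref{frikha}, does govern the weak order.
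\end{rem}

\section{Proofs of the main results}\label{sec:proofs}
We begin with the facts needed on the diffusion. Call a pair $(a,b)$ \emph{admissible} if $a$ is continuous, $b$ is Borel, $(2\lambda)^{-1}\le a\le2\lambda$ and $|b|\le\lambda^2$. Let $\mathcal D$ be the space of bounded Lipschitz functions $u:\R\to\mathbb C$ such that $ru'$ has a Lipschitz version. This space does not depend on $(a,b)$. For an admissible pair, the generator and the speed density are
\[
\cL u=\frac a{2r}(ru')'+bu'\quad(u\in\mathcal D),\qquad m(x)=\frac{r(x)}{a(x)}\exp\Big(2\int_0^x\frac ba\Big).
\]
Note that $m(x)\le Ce^{C|x-y|}m(y)$. Every $u\in\mathcal D$ satisfies $\alpha u'(0+)=(1-\alpha)u'(0-)$, so the local time at $0$ cancels in the It\^o--Tanaka formula. The semigroup of \eqref{sde} therefore satisfies
\begin{equation}\label{ito}
P_tu-u=\int_0^tP_s\cL u\,ds,\qquad u\in\mathcal D.
\end{equation}

Put $e_\ell(z)=\exp(-|z|/(c\ell))$. Whenever a complex number $\mu$ is in use, $\ell$ stands for $|\mu|^{-1/2}$. Lemma \ref{lem:res} provides $\mu_0\ge1$ such that, for
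\[
\mu\in\Sigma=\{|\mu|\ge\mu_0,\ |\arg\mu|\le5\pi/6\},
\]
the resolvent $G_\mu=(\mu-\cL)^{-1}$ exists on $L^\infty$. Its kernel is such that $G_\mu(x,y)/m(y)$ is continuous and symmetric, and
\begin{gather}
\ell^{-1}|G_\mu(x,y)|+|\partial_xG_\mu(x,y)|+m(y)\Big|\partial_y\frac{G_\mu(x,y)}{m(y)}\Big|\le Ce_\ell(x-y),\label{G1}\\
\int e_\ell(x-y)^{-1}\,|d_x\partial_xG_\mu(x,y)|\le C.\label{G2}
\end{gather}
By \eqref{ito}, $G_\mu$ is the Laplace transform of $P_t$ for real $\mu\ge\mu_0$. Let $\Gamma(v)=v+e^{\pm3\pi i/4}\R_+$, oriented upwards, with $v\ge2\mu_0$. Laplace inversion gives
\begin{equation}\label{inv}
p(t,x,y)=\frac1{2\pi i}\int_{\Gamma(v)}e^{\mu t}G_\mu(x,y)\,d\mu.
\end{equation}
Thus $m(x)p(t,x,y)$ is symmetric. By Lemma \ref{lem:lap}, for $0<t\le\lambda T$, $l\le2$ and $j\le1$,
\begin{equation}\label{heat}
t^{l+j/2}|\partial_t^l\partial_x^jp(t,x,y)|+t^{1/2}m(y)\Big|\partial_y\frac{p(t,x,y)}{m(y)}\Big|\le Cg_{ct}(y-x).
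\end{equation}

We identify an operator $A$ with its kernel with respect to Lebesgue measure, and write $Au(x)=\int A(x,y)u(y)dy$ and $\phi A(y)=\int\phi(x)A(x,y)dx$. The notation $A=\cO(\delta)$ means
\[
|A(x,y)|\le C\delta h^{-1/2}e_{\sqrt h}(x-y).
\]
From now on $\eps\le\eps_0$, where $\eps_0$ will be decreased finitely many times. In particular $h$ is small. Powers of $1+|x-y|/\sqrt h$ and factors $e^{C|x-y|}$ can then be absorbed in $\cO(\cdot)$. We shall also use, with an increase of $c$, that $e_\ell*e_\ell\le C\ell e_\ell$, and that $h^{-1/2}e_{\sqrt h}*e_\ell\le Ce_\ell$ when $\ell\ge\sqrt h/2$.

\subsection{One step of the scheme}
The function $\xi\mapsto\Psi(\xi^2/2)$ is holomorphic and rapidly decreasing in the strip $|\im\xi|\le2$. Hence $|k_1(x)|+|k_1'(x)|\le Ce^{-|x|}$. By scaling, $k_\tau^\sharp$ and $\tau\partial_\tau k_\tau^\sharp$ are $\cO(1)$ for $\tau/h\in[\lambda^{-1},\lambda]$. Since $k_\tau^\sharp1=1$, we get for such $\tau$
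\begin{equation}\label{ka}
|k_\tau^\sharp a-a|+\tau|\partial_\tau k_\tau^\sharp a|\le C\omega_a.
\end{equation}
The bounds on $\bar a-a$, $\chi_h$ and $\Lambda_hf$ stated in Section \ref{sec:main} follow, and $(\bar a,b)$ is admissible. Objects attached to this pair carry a bar, and we abbreviate $\bar P=\bar P_h$.

Let $q_t^\beta$ be the transition density for the constant pair $(1,\beta)$, so that $q^0_t=g_t^\sharp$. Put $\beta(x)=b(x)/a(x)$. For $s\le h$, the scheme started at $x$ has density
\[
\tilde p(s,x,y)=q^{\beta(x)}_{a(x)s}(x,y).
\]
Hence $p_N(t_n,\cdot,\cdot)=Q^n$, where $Q=\tilde p(h,\cdot,\cdot)$. Define $D=Q-\bar P$ and
\begin{gather*}
J(x,y)=\frac1h\int_0^h\tilde p(s,x,y)\,ds,\qquad \bar J(x,y)=\frac1h\int_0^h\bar p(s,x,y)\,ds,\qquad H(x,y)=\frac{a(x)}{\bar a(y)}J(x,y),\\
U=H-\bar J,\qquad V(x,y)=b(x)J(x,y)-H(x,y)b(y).
\end{gather*}
Apply \eqref{ito} to the constant pair $(a(x),b(x))$ and to $(\bar a,b)$, and use $(ru')'/(2r)=(\bar\cL u-bu')/\bar a$. This gives, at every point,
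\begin{equation}\label{D}
Du=h\,(U\bar\cL u+Vu'),\qquad u\in\mathcal D.
\end{equation}
Lemma \ref{lem:stab}, applied to the same two pairs, gives $|(\tilde p-\bar p)(s,x,y)|\le C\eps g_{cs}(y-x)$ for $s\le h$. As $h^{-1}\int_0^hg_{cs}\,ds\le2g_{ch}$, we obtain
\begin{equation}\label{sizes}
|D(x,y)|\le C\eps g_{ch}(y-x),\qquad \bar J=\cO(1),\qquad U=\cO(\eps),\qquad V=\cO(\omega_a+\omega_b).
\end{equation}
The kernels $D$ and $U$ become much smaller when integrated against $\bar m$. This is the reason for the choice of $\bar a$.

\begin{lem}\label{lem:inv}
One has $|\bar mD|+|\bar mU|\le C\rho\,\bar m$ on $\R^*$.
\end{lem}
\begin{proof}
By symmetry, $\bar m\bar P=\bar m\bar J=\bar m$. It is thus enough to show that $\bar mQ/\bar m$ and $\bar mH/\bar m$ equal $1+O(\rho)$. Fix $y\in\R^*$ and put $\nu(x)=1+|x-y|/\sqrt h$. The density $q^\beta$ is reversible with respect to $r(x)e^{2\beta x}$, so
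\[
\frac{\bar m(x)}{\bar m(y)}\tilde p(s,x,y)=\frac{\bar a(y)}{\bar a(x)}\exp\Big(2\int_y^x\Big(\frac{b(z)}{\bar a(z)}-\beta(x)\Big)dz\Big)\,q^{\beta(x)}_{a(x)s}(y,x).
\]
The integrand is bounded by $C$ and also by $C(\omega_a+\omega_b)\nu(x)$, and the same holds for $\beta(x)-\beta(y)$. By \eqref{heat} and Lemma \ref{lem:stab}, we may replace the exponential by $1$ and $\beta(x)$ by $\beta_0=\beta(y)$. For $s\le h$ the error is at most $C\sqrt h(\omega_a+\omega_b)g_{cs}(x-y)\le C\rho g_{cs}(x-y)$. Writing $\simeq$ for equality up to $\cO(\rho)$, we find
\[
\frac{\bar m(x)}{\bar m(y)}Q(x,y)\simeq\frac{\bar a(y)}{\bar a(x)}\,q^{\beta_0}_{a(x)h}(y,x),\qquad
\frac{\bar m(x)}{\bar m(y)}H(x,y)\simeq\frac1{h\bar a(x)}\int_0^{a(x)h}q_v^{\beta_0}(y,x)\,dv.
\]

Let $\tau=a(y)h$, $u=a/a(y)-1$ and $\hat u=k_\tau^\sharp u$. Then $a(x)h=\tau(1+u(x))$, and \eqref{ka} gives
\[
|u(x)|+|\hat u(x)|\le C\omega_a\nu(x),\qquad |\bar a(x)/a(y)-1-\hat u(x)|\le C\omega_a^2\nu(x).
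\]
We expand both expressions to first order in $u$ and $\hat u$. By \eqref{heat} with $l\le2$, the remainders are $\cO(\omega_a^2)$. In the first-order terms we replace $\beta_0$ by $0$, which costs $\cO(\omega_a\sqrt h)$ by Lemma \ref{lem:stab}. With $\Pi_\tau^\beta=\tau^{-1}\int_0^\tau q_v^\beta dv$, the result is
\begin{align*}
\frac{\bar m(x)}{\bar m(y)}Q(x,y)&\simeq q_\tau^{\beta_0}(y,x)+u(x)\,\tau\partial_\tau q^0_\tau(y,x)-(\hat u(x)-\hat u(y))\,q^0_\tau(y,x),\\
\frac{\bar m(x)}{\bar m(y)}H(x,y)&\simeq\Pi_\tau^{\beta_0}(y,x)+u(x)\,q^0_\tau(y,x)-\hat u(x)\,\Pi^0_\tau(y,x).
\end{align*}
The integrals in $x$ of the right-hand sides are
\[
1+\big[\tau\partial_\tau q^0_\tau-(q^0_\tau-I)k_\tau^\sharp\big]u(y)\qquad\text{and}\qquad1+\big[q^0_\tau-\Pi^0_\tau k_\tau^\sharp\big]u(y).
\]
By Lemma \ref{lem:sharp}, each bracket has the form $f^\sharp$. With $z=\tau\xi^2/2$, the Fourier transforms of the two functions $f$ are
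\[
-ze^{-z}+(1-e^{-z})\Psi(z)=0\qquad\text{and}\qquad e^{-z}-\frac{1-e^{-z}}z\Psi(z)=0.
\]
Both brackets therefore vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mod}}\

\noindent$\bullet$ \emph{Strategy of proof.} We write $Q^n-\bar P^n$ as a Cauchy integral and expand the resolvent of $Q$ around that of $\bar P$. The bounds \eqref{sizes} make this expansion converge. The gain from $\eps$ to $\rho_t$ comes from the first factor $D$, which is integrated against a slowly varying multiple of $\bar m$.

\medskip\noindent$\bullet$ \emph{Step 1: The resolvent of $\bar P$.} In Steps 1 and 2, $\mu\in\Sigma$ satisfies $|\re\mu|\le1/h$ and $|\im\mu|\le\pi/h$, and $\zeta=e^{h\mu}$. Then $\sqrt h/2\le\ell\le1$ and $e^{-1}\le|\zeta|\le e$. Set
\[
M=\frac1{2\pi i}\int_{\Gamma(1/h)}\Psi(h(\mu-\nu))\,\bar G_\nu\,d\nu.
\]
The region to the left of $\Gamma(1/h)$ is $\{h(\re\nu+|\im\nu|)\le1\}$. The poles of $\nu\mapsto\Psi(h(\mu-\nu))$ satisfy $h(\re\nu+|\im\nu|)\ge\pi-1$. So this function is holomorphic near that region, where it is bounded by $Ce^{-h|\nu|/c}$. Since $|\nu|\ge1/(2h)$ on the contour, \eqref{G1} gives $M=\cO(1)$.

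By \eqref{G1}, a translate of $-\bar\cL$ is sectorial on $L^\infty$. Its holomorphic functional calculus is multiplicative \cite[Chapter 2]{Ha}, and $M$, $\bar P$, $\bar G_\mu$ commute. The identity $(\zeta-e^{h\nu})\Psi(h(\mu-\nu))=h(\mu-\nu)e^{h\nu}$ then yields $(\zeta-\bar P)\bar G_\mu M=h\bar P$. Thus $\zeta-\bar P$ has the inverse
\[
R=\zeta^{-1}(I+h^{-1}\bar G_\mu M),\qquad\text{and}\qquad h\bar PR=M\bar G_\mu.
\]
Let $S=DR$, and let $\partial\bar G_\mu$ denote the derivative of the kernel in its first variable. From \eqref{D} and $\bar\cL\bar G_\mu=\mu\bar G_\mu-I$,
\begin{equation}\label{S}
\zeta S=D+U(\mu\bar G_\mu-I)M+V\,\partial\bar G_\mu\,M.
\end{equation}
With \eqref{G1} and \eqref{sizes}, this gives
\begin{equation}\label{Sbound}
|S(x,y)|\le C\eps h^{-1/2}e_{\sqrt h}(x-y)+C(\eps+\ell)\,\ell^{-1}e_\ell(x-y).
\end{equation}

\medskip\noindent$\bullet$ \emph{Step 2: The cancellation.} We prove that $Z=hS+M\bar G_\mu S$ satisfies
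\begin{equation}\label{Z}
|Z(x,y)|\le C(\rho\ell+\eps\sqrt h)\,e_\ell(x-y).
\end{equation}
For $hS$ this follows from \eqref{Sbound}, because $h/\ell\le2\sqrt h$ and $h\le\eps\sqrt h$. In view of \eqref{S}, it remains to prove the same bound for $\bar G_\mu D$, $\bar G_\mu U$ and $\bar G_\mu V\partial\bar G_\mu$. Fix $x$ and put $\psi=\bar G_\mu(x,\cdot)/\bar m$.

For $A\in\{D,U\}$ we write
\[
\bar G_\mu A(x,y)=\psi(y)\,(\bar mA)(y)+\int\bar m(z)(\psi(z)-\psi(y))A(z,y)\,dz.
\]
By Lemma \ref{lem:inv}, the first term is at most $C\rho\ell e_\ell(x-y)$ in modulus. The bound on $\psi'$ in \eqref{G1} gives
\[
\bar m(z)|\psi(z)-\psi(y)|\le C|z-y|\,e^{C|z-y|}\,\frac{e_\ell(x-y)}{e_\ell(z-y)}.
\]
Take the constant $c$ in $e_\ell$ large compared with the one in $A=\cO(\eps)$. Since $\ell\ge\sqrt h/2$, the second term is then at most $C\eps\sqrt h\,e_\ell(x-y)$.

For the last kernel, fix $y$ and put $F=\partial\bar G_\mu(\cdot,y)$, $\Theta=\psi F$ and $E=\ell e_\ell(x-y)$. By \eqref{G1} and \eqref{G2},
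\begin{equation}\label{Theta}
\int\ell e_\ell(\cdot-x)\,|dF|+\int\bar m|\Theta|+\int\bar m\,|d\Theta|\le CE.
\end{equation}
In $\iint\bar G_\mu(x,z)V(z,w)F(w)\,dw\,dz$ we replace $F(w)$ by $F(z)$. By Lemma \ref{lem:bv}, the error is at most $C(\omega_a+\omega_b)\sqrt h\,E$. Since $V1=b-Hb=b-\bar Jb-Ub$, we obtain
\[
\bar G_\mu V\partial\bar G_\mu(x,y)=\int\bar m\Theta\,(b-\bar Jb)-\int\bar m\Theta\,Ub+O(\rho E).
\]
The kernel $\bar m(z)\bar J(z,w)$ is symmetric, so the first integral equals
\[
\frac12\iint\bar m(z)\bar J(z,w)\,(b(z)-b(w))\,(\Theta(z)-\Theta(w))\,dz\,dw.
\]
This is $O(\omega_b\sqrt h\,E)$ by Lemma \ref{lem:bv}. The second integral equals
\[
\int(\bar mU)\,\Theta b+\iint\bar m(z)U(z,w)\,b(w)\,(\Theta(z)-\Theta(w))\,dz\,dw.
\]
This is $O(\rho E)+O(\eps\sqrt h\,E)$ by Lemmas \ref{lem:inv} and \ref{lem:bv}. All these terms are $O(\rho E)$, and \eqref{Z} is proved.

\medskip\noindent$\bullet$ \emph{Step 3: Inversion in a weighted space.} Fix $x$, $t=nh$ and $0\le\xi\le\xi_0/\sqrt h$, where $\xi_0$ is a small constant. Kernels act by $\phi\mapsto\phi A$ on the Banach space $\mathcal B$ with norm
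\[
\|\phi\|=\operatorname*{ess\,sup}_y\,e^{\xi|y-x|}|\phi(y)|.
\]
For a constant $K\ge2\mu_0$, let $\mu_1=K(1+\xi^2)$ and
\[
\Omega=\{\mu:\ |\im\mu|\le\pi/h,\ \ \mu_1-|\im\mu|/\pi\le\re\mu\le1/h\}.
\]
On $\Omega$ we have $|\mu|\ge\mu_1/2$. So Steps 1 and 2 apply there, and $(1+\xi)\ell\le2K^{-1/2}$. We first choose $K$ large, and then $\eps_0,\xi_0$ small. By \eqref{Sbound} and \eqref{Z}, we can ensure that $\mu_1<1/h$ and that, for $\mu\in\Omega$, $R$ is bounded on $\mathcal B$, $S$ has norm at most $1/2$, and
\[
\|Z(x,\cdot)\|\le C(\rho\ell+\eps\sqrt h).
\]
Then $\zeta-Q=(I-S)(\zeta-\bar P)$ is invertible, and
\[
hQ(\zeta-Q)^{-1}-h\bar PR=h(S+\bar PRS)(I-S)^{-1}=Z(I-S)^{-1}.
\]

We also need to locate the spectra. Let $\xi'=2\xi_0/\sqrt h$. The kernel $Q$ is Markov and $Q(z,w)\le Cg_{ch}(w-z)$, so $\int e^{\xi'|w-z|}Q(z,w)dw\le2$ if $\xi_0$ is small. Hence $Q^j(z,w)\le C2^jh^{-1/2}e^{-\xi'|w-z|}$ for all $j\ge1$. The spectral radius of $Q$ on $\mathcal B$ is therefore at most $2$, and the same holds for $\bar P$.

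Write Cauchy's formula for $Q^{n-1}$ and $\bar P^{n-1}$ on the circle $|\zeta|=e$, and apply it to $Q(x,\cdot)$ and $\bar P(x,\cdot)$ respectively. Both resolvents exist on the annular region $e^{h\Omega}$, so the circle can be moved to its inner boundary. Since $d\zeta=h\zeta\,d\mu$, we get
\[
(p_N-\bar p)(t,x,\cdot)=\frac1{2\pi i}\int e^{\mu t}\,Z(x,\cdot)(I-S)^{-1}\,d\mu
\]
along the path $\mu=\mu_1-|v|/\pi+iv$, $|v|\le\pi/h$. The norm of this integral is at most
\[
Ce^{\mu_1t}\int_\R e^{-|v|t/\pi}\big(\rho|v|^{-1/2}+\eps\sqrt h\big)\,dv\le Ce^{K\xi^2t}\,t^{-1/2}\rho_t.
\]
Both densities are continuous on $\R^*$. Hence, for all $y\in\R^*$ and $0\le\xi\le\xi_0/\sqrt h$,
\begin{equation}\label{xi}
|(p_N-\bar p)(t,x,y)|\le C\rho_t\,t^{-1/2}\exp\big(K\xi^2t-\xi|y-x|\big).
\end{equation}

\medskip\noindent$\bullet$ \emph{Step 4: Gaussian decay.} Fix $C_1,c_1$ such that $Q$, $\bar P$ and $|D|/\eps$ are bounded by $C_1g_{c_1h}(y-x)$. From $Q^n-\bar P^n=\sum_{j<n}Q^jD\bar P^{n-1-j}$ and $\rho_t\ge\eps n^{-1/2}$, we get
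\[
|(p_N-\bar p)(t,x,y)|\le\rho_t\,n^{3/2}C_1^n\,g_{c_1t}(y-x).
\]
If $|y-x|^2\ge K_1^2nt$, with $K_1$ a large constant, the right-hand side is at most $2\rho_tg_{2c_1t}(y-x)$. Otherwise $|y-x|/t\le K_1/\sqrt h$. We may then take $\xi=\delta|y-x|/t$ in \eqref{xi}, with $\delta=\min(\xi_0/K_1,1/(2K))$. The exponent in \eqref{xi} is at most $-\delta|y-x|^2/(2t)$, which completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:exp} and Corollary \ref{cor}}
The next lemma quantifies how $\chi_h$ averages out.

\begin{lem}\label{lem:anti}
If $f$ is bounded and Borel, $\Theta$ is locally of bounded variation and $m\Theta\in L^1$, then
\[
\Big|\int m\Theta\,(\chi_hf-\Lambda_hf)\Big|\le C|f|_\infty\,\omega_a\Big(\eps\int m|\Theta|+\sqrt h\int m\,|d\Theta|\Big).
\]
\end{lem}
\begin{proof}
We may assume $|f|_\infty=1$. One has $(\Lambda_hf-\chi_hf)(z)=\int A(z,w)\,dw$, where
\[
A(z,w)=\frac1{a(z)}\,k^\sharp_{a(z)h}(z,w)\,(a(w)-a(z))\,\frac{f(z)+f(w)}2=\cO(\omega_a).
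\]
The product of the last two factors is antisymmetric. For fixed $\tau$, $r(z)k_\tau^\sharp(z,w)$ is symmetric by Lemma \ref{lem:sharp}. Moreover $(k^\sharp_{a(z)h}-k^\sharp_{a(w)h})(z,w)=\cO(\omega_a)$. Finally, the ratio of the values of $m/(ra)$ at $w$ and at $z$ differs from $1$ by at most $C\eps(1+|z-w|/\sqrt h)e^{C|z-w|}$. Therefore
\[
m(z)A(z,w)+m(w)A(w,z)=m(z)A_1(z,w),\qquad A_1=\cO(\omega_a\eps).
\]
Exchanging $z$ and $w$ gives
\[
2\iint m(z)\Theta(z)A(z,w)=\iint m(z)\Theta(z)A_1(z,w)+\iint m(z)A(z,w)(\Theta(z)-\Theta(w)).
\]
We conclude by applying Lemma \ref{lem:bv} to the last integral.
\end{proof}

\noindent$\bullet$ \emph{Proof of Theorem \ref{thm:exp}.} Since $(\bar\cL-\cL)u=-\chi_h(\cL u-bu')$, the resolvent identity reads
\[
\bar G_\mu-G_\mu=\bar G_\mu\chi_h-\mu\bar G_\mu\chi_hG_\mu+\bar G_\mu\chi_hb\,\partial G_\mu,\qquad\mu\in\Sigma,
\]
where functions stand for multiplication operators. By \eqref{G1}, $|\bar G_\mu-G_\mu|\le C\omega_a\ell e_\ell$. We may thus replace $\bar G_\mu$ by $G_\mu$ on the right-hand side, and obtain
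\[
\bar G_\mu-G_\mu-G_\mu\chi_h-G_\mu b_h\,\partial G_\mu=-\mu G_\mu\chi_hG_\mu+G_\mu(\chi_hb-\Lambda_hb)\,\partial G_\mu+O(\omega_a^2\ell e_\ell).
\]
Evaluate this at $(x,y)$ and put $\psi=G_\mu(x,\cdot)/m$. For the first term on the right, apply Lemma \ref{lem:anti} with $f=1$ and $\Theta=\mu\psi G_\mu(\cdot,y)$. Here $\Lambda_h1=0$, $\int m|\Theta|\le C\ell e_\ell(x-y)$ and $\int m|d\Theta|\le Ce_\ell(x-y)$. For the second term, apply it with $f=b$ and $\Theta=\psi\,\partial G_\mu(\cdot,y)$, using the analogue of \eqref{Theta}. The left-hand side is therefore bounded by
\[
C(\eps^2\ell+\eps\sqrt h)\,e_\ell(x-y),
\]
which is at most $C\sqrt t\,\rho_t\,e_\ell(x-y)$ when $|\mu|\ge1/(2t)$.

We now invert the Laplace transform as in \eqref{inv}. The product $G_\mu b_h\partial G_\mu$ becomes the time convolution in the statement. Lemma \ref{lem:lap} with $j=1$ gives the announced expansion with $\bar p$ in place of $p_N$, and Theorem \ref{thm:mod} concludes.\qed

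\medskip\noindent$\bullet$ \emph{Proof of Corollary \ref{cor}.} By \eqref{heat}, the double integral in Theorem \ref{thm:exp} is bounded by $C\omega_a\omega_b\,g_{ct}(y-x)$. Since $\rho_t\le\Delta_t\le C\eps$, assertions (i) and (ii) follow.

For (iii), it remains to bound $\int f\chi_h\,p(t,x,\cdot)$. Use Lemma \ref{lem:anti} with the constant function $1$ and $\Theta=fp(t,x,\cdot)/m$. By \eqref{heat}, $\int m|d\Theta|\le Ct^{-1/2}\|f\|_{BV}$, so the integral is $O(\rho_t\|f\|_{BV})$. Thus
\begin{equation}\label{weak}
\cE_t(f)=\int_0^t\!\!\int_\R p(s,x,z)\,b_h(z)\,\partial_zP_{t-s}f(z)\,dz\,ds+O(\rho_t\|f\|_{BV}),
\end{equation}
which gives the first bound. For the second, use Lemma \ref{lem:anti} with the function $f$ and $\Theta=p(t,x,\cdot)/m$, together with $|\Lambda_hf|\le C\omega_a\omega_f$.\qed

\subsection{Proof of Theorem \ref{thm:low}}\

\noindent$\bullet$ \emph{Step 1: The density.} In (i), $b_h=0$ and $\rho_T=O(h^\eta)$. By scaling and the exponential decay of $k_1$,
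\[
\lim_{h\to0}h^{-\eta/2}\chi_h(1)=-\int k_1(z)|z|^\eta dz=-C_\eta\int\frac{1-\Psi(\xi^2/2)}{|\xi|^{1+\eta}}\,d\xi<0.
\]
We used $|z|^\eta=C_\eta\int(1-\cos\xi z)|\xi|^{-1-\eta}d\xi$ and the fact that $\Psi<1$ on $(0,\infty)$. By symmetry, $p(T,1,1)=m(1)\int p(T/2,1,z)^2m(z)^{-1}dz>0$. Theorem \ref{thm:exp} now gives (i).

\medskip\noindent$\bullet$ \emph{Step 2: Coefficients that oscillate together.} Let $f=\arctan$, $x=0$ and $\lambda=2$. We claim that there are $\delta\in(0,1/2)$ and $\kappa>0$, depending only on $\alpha$ and $T$, with the following property. Suppose that $a=a_1+A\cos(\cdot/\sqrt h)$ and $b=b_1+B\cos(\cdot/\sqrt h)$ satisfy \HE{} and
\begin{equation}\label{cond}
\begin{gathered}
|a-1|_\infty+|b|_\infty\le\delta,\qquad\omega_{a_1}\le\delta A,\qquad\omega_{b_1}\le\delta B,\\
\sqrt h\le\delta A,\qquad A\le\delta B,\qquad B\le1.
\end{gathered}
\end{equation}
Then $\cE_T(f)\ge\kappa AB$.

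Under \eqref{cond} we have $\sqrt h\le\delta^2$, $\eps\le4A\le4\delta$ and $\omega_b\le3B$. Hence $|b_h|\le CAB$ and $\rho_T\le C\delta AB$, with $C$ independent of $\delta$. Lemma \ref{lem:stab} allows us to replace both transition densities in \eqref{weak} by $q^0$:
\[
\cE_T(f)=\int b_h\Phi+O(\delta AB),\qquad\Phi(z)=\int_0^Tq^0_s(0,z)\,\partial_zq^0_{T-s}f(z)\,ds.
\]
For $z\ne0$, the formula $q_t^0=g_t^\sharp$ gives
\[
\partial_zq_t^0f(z)=\int\big(g_t(y-z)-\theta\sgn(z)\,g_t(|y|+|z|)\big)f'(y)\,dy\in(0,2].
\]
So $\Phi$ is positive, bounded and integrable, and it depends only on $\alpha$ and $T$.

In the definition of $b_h(z)$, replace $a(z)^{-1}k^\sharp_{a(z)h}$ by $k_h^\sharp$ and discard the increments of $a_1$ and $b_1$. For $|z|\ge\delta$, discard also the term $k_h(|z|+|y|)$, noting that $|z|/\sqrt h\ge1/\delta$. Each change costs $O(\delta AB)$. The set $|z|<\delta$ contributes $O(\delta AB)$ to $\int b_h\Phi$. Therefore
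\[
\frac{\cE_T(f)}{AB}=\frac12\int\varphi(z/\sqrt h)\,\Phi(z)\,dz+O(\delta),\qquad\varphi(v)=\int k_1(y)\,(\cos(v+y)-\cos v)^2dy.
\]
The function $\varphi$ is a trigonometric polynomial with mean $1-\Psi(1/2)>0$. By the Riemann--Lebesgue lemma, $\int\varphi(z/\sqrt h)\Phi(z)dz$ tends to $(1-\Psi(1/2))\int\Phi>0$ as $h\to0$. Since $h\le\delta^4$, the claim holds for $\delta$ small enough.

\medskip\noindent$\bullet$ \emph{Step 3: Choice of the amplitudes.} Take $a_1=1$, $b_1=0$ and $A=\delta^{-1}h^{\eta/2}$. Take $B=\delta^{-2}h^{\gamma/2}$ if $\gamma>0$, and $B=\delta/2$ if $\gamma=0$. For large $N$, \eqref{cond} holds, and \HR{\eta,\gamma} holds with $L=2\delta^{-2}$. This proves the first part of (ii).

If $0<\gamma\le\eta<1$, let $h_j=TN_0^{-j}$ with $N_0$ a large integer, and set
\[
a(z)=1+\delta\sum_{j\ge1}h_j^{\eta/2}\cos(z/\sqrt{h_j}),\qquad b(z)=\sum_{j\ge1}h_j^{\gamma/2}\cos(z/\sqrt{h_j}).
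\]
These Weierstrass functions satisfy \HR{\eta,\gamma} for some $L$. For $h=h_j$, take $A=\delta h^{\eta/2}$ and $B=h^{\gamma/2}$. Then
\[
\frac{\omega_{b_1}}B\le\sum_{l\ge1}\big(N_0^{-l(1-\gamma)/2}+2N_0^{-l\gamma/2}\big),
\]
and $\omega_{a_1}/A$ satisfies the same bound with $\eta$ in place of $\gamma$. If $N_0$ is large, \eqref{cond} holds for every $j$, and Step 2 applies.\qed

\subsection{Proof of Theorem \ref{thm:d}}
Fix $\eta'\in(0,\eta)$ and let $h$ be small. In this proof, constants may depend on all the data except $h$. We use three known results, the last two of which hold for some $\vartheta<1$.
\begin{enumerate}
\item[(a)] The function $u(t,z)=\E_z[f(X_{T-t})]$ is a classical solution of the backward equation, and $\nabla u(t,\cdot)$, $\nabla^2u(t,\cdot)$ are bounded in $C_b^\eta$ uniformly in $t$ \cite[Chapter IV, \S5]{LSU}.
\item[(b)] $\|(p_N-p)(t_n,x,\cdot)\|_{L^1}\le Ct_n^{-\vartheta}h^{\eta'/2}$ for $t_n\ge\sqrt h$. This follows by integrating the bound of \cite[Theorem 1]{KM}, which is valid for $t_n\ge h^{1/(2-\eta)}$.
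\item[(c)] $\|p(t,x,\cdot+y)-p(t,x,\cdot)\|_{L^1}\le Ct^{-\vartheta}|y|^{\eta'}$ for $t\le T$. This is the $B^{\eta'}_{1,\infty}$ estimate of \cite[Section 2]{Ro}, where any $\vartheta>(1+\eta)\eta'/(2\eta)$ is allowed.
\end{enumerate}
Let $\tilde p(s,z,\cdot)$ be the Gaussian density with mean $z+b(z)s$ and covariance $s\,\sigma\sigma^*(z)$. By It\^o's formula, $\cE_T(f)$ is a finite sum of terms
\[
\sum_{n=0}^{N-1}\int_0^hds\iint p_N(t_n,x,z)\,\tilde p(s,z,w)\,(\phi(z)-\phi(w))\,v(t_n+s,w)\,dw\,dz,
\]
with $p_N(0,x,\cdot)=\delta_x$. Here $\phi$ is an entry of $b$ or of $\sigma\sigma^*/2$, and $v$ is the corresponding derivative of $u$. For $s\le h$, differentiating the Gaussian density in its mean and covariance gives
\[
\tilde p(s,z,w)+s^{-\eta/2}|\tilde p(s,z,w)-\tilde p(s,w,z)|\le Cg_{cs}(w-z),
\]
where $g$ now denotes the $d$-dimensional kernel.

The indices with $t_n<\sqrt h$ contribute $O(h^{(1+\eta)/2})$. For the others we make three replacements. Replacing $p_N$ by $p$ costs $O(h^{(\eta+\eta')/2})$, by (b). Replacing $v(t_n+s,w)$ by $v(t_n+s,z)$ costs $O(h^\eta)$, by (a). Replacing $\tilde p$ by its symmetric part $\tilde p_{\rm sym}$ in $(z,w)$ also costs $O(h^\eta)$. With $\Theta=p(t_n,x,\cdot)\,v(t_n+s,\cdot)$, the space integral becomes
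\[
\frac12\iint\tilde p_{\rm sym}(s,z,w)\,(\phi(z)-\phi(w))\,(\Theta(z)-\Theta(w))\,dw\,dz.
\]
By (a) and (c), $\|\Theta(\cdot+y)-\Theta\|_{L^1}\le Ct_n^{-\vartheta}|y|^{\eta'}$. The integral is therefore $O(t_n^{-\vartheta}h^{(\eta+\eta')/2})$. Since $h\sum_{n=1}^Nt_n^{-\vartheta}\le C$, the theorem follows.\qed

\section{Appendix: Proof of some technical results}\label{sec:app}
The first two lemmas are of a standard type; compare \cite{AMT,Da}. We prove them because we need constants that are uniform over admissible pairs.

\begin{lem}\label{lem:res}
There is $\mu_0=\mu_0(\lambda,\alpha)\ge1$ such that, for every admissible pair and every $\mu\in\Sigma$, the map $\mu-\cL:\mathcal D\to L^\infty$ is bijective. Its inverse has a kernel $G_\mu$, holomorphic in $\mu$, such that $G_\mu(x,y)/m(y)$ is continuous and symmetric and \eqref{G1}--\eqref{G2} hold.
\end{lem}
\begin{proof}
On $H^1(\R)$ consider the form
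\[
\mathfrak a(u,v)=\int r\Big(\frac\mu a\,u\bar v+\frac12u'\bar v'-\frac ba\,u'\bar v\Big),
\]
where the bar denotes complex conjugation. The dilation $x\mapsto\ell x$ preserves $r$ and reduces the estimates to the case $|\mu|=1$, $|b|\le\lambda^2\mu_0^{-1/2}$. For $\mu_0$ large,
\[
\re\big(e^{-i\arg(\mu)/2}\mathfrak a(u,u)\big)\ge C^{-1}\|u\|_{H^1}^2.
\]
If $\varphi$ is real, bounded and Lipschitz with $|\varphi'|\le\delta\le1$, then $\mathfrak a(u,e^{2\varphi}u)$ and $\mathfrak a(e^\varphi u,e^\varphi u)$ differ by at most $C\delta\|e^\varphi u\|^2_{H^1}$. For a small $\delta$, independent of $\mu_0$, it follows that
\[
\|e^\varphi u\|_{H^1}^2\le C|\mathfrak a(u,e^{2\varphi}u)|.
\]

By the Lax--Milgram theorem, there is a unique $u=G_\mu(\cdot,y)\in H^1$ such that $\mathfrak a(u,v)=(r/a)(y)\,\bar v(y)$ for all $v\in H^1$. It is holomorphic in $\mu$, because the unscaled form is affine in $\mu$. Also $G_\mu(x,y)/m(y)$ is continuous, because $y\mapsto\delta_y$ is continuous in $H^{-1}$.

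Take $\varphi=\delta\min(|\cdot-y|,n)$, use $|u(y)|\le\|e^\varphi u\|_{H^1}$, and let $n\to\infty$. This gives $\|e^{\delta|\cdot-y|}u\|_{H^1}\le C$, and so $|u(x)|\le Ce^{-\delta|x-y|}$. In the sense of distributions,
\[
d(ru')=\frac{2r}a(\mu u-bu')\,dx-\frac{2r(y)}{a(y)}\,\delta_y.
\]
The Cauchy--Schwarz inequality gives $\int e^{\delta|x-y|/2}|d(ru')|\le C$. As $ru'\in L^2$, we deduce that $|u'(x)|\le Ce^{-\delta|x-y|/2}$. Since $1/r$ is constant apart from one jump, \eqref{G2} follows.

Increase $\mu_0$ so that the rescaled speed density satisfies $m(x)\le Ce^{\delta|x-y|/4}m(y)$. For $v=G_\mu(\cdot,z)$, the Wronskian $\frac12am(u'v-uv')$ tends to $0$ at infinity. Its derivative is $m(z)u(z)\delta_z-m(y)v(y)\delta_y$. This proves the symmetry, which in turn gives the third bound in \eqref{G1}.

By Fubini's theorem, $G_\mu f\in\mathcal D$ and $(\mu-\cL)G_\mu f=f$ for $f\in L^\infty$. Finally, if $v\in\mathcal D$ and $(\mu-\cL)v=0$, the same Wronskian argument shows that $v(y)=0$ for all $y$.
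\end{proof}

\begin{lem}\label{lem:lap}
Let $0<t\le\lambda T$, $z\in\R$ and $j\in\{0,\dots,5\}$. Let $F$ be holomorphic in the interior of $\Sigma$, with $|F(\mu)|\le\ell^{1-j}e_\ell(z)$ for $|\mu|\ge1/(2t)$. Then, for $v\ge2\mu_0$,
\[
\Big|\int_{\Gamma(v)}e^{\mu t}F(\mu)\,d\mu\Big|\le Ct^{-j/2}g_{ct}(z).
\]
\end{lem}
\begin{proof}
The integral does not depend on $v$. Take $v=2\mu_0+1/t+\delta^2z^2/t^2$ with $\delta=1/(4c)$, where $c$ is the constant in $e_\ell$. For $\mu=v+se^{\pm3\pi i/4}$ one has $|\mu|\ge v/\sqrt2$. Hence $|\mu|^{1/2}\ge\delta|z|/(2t)$ and $1/2\le|\mu|t\le C(1+z^2/t+st)$. The integrand is thus bounded by
\[
Ct^{(1-j)/2}\,(1+z^2/t+st)^2\,e^{-st/\sqrt2}\,e^{-\delta^2z^2/t},
\]
and it remains to integrate over $s>0$.
\end{proof}

\begin{lem}\label{lem:stab}
Let $p^1,p^2$ be the densities of two admissible pairs $(a_1,b_1)$ and $(a_2,b_2)$. Fix $x$ and $0<t\le\lambda T$. Suppose that $|a_1-a_2|(z)\le\delta_a(1+|z-x|/\sqrt t)$ and $|b_1-b_2|(z)\le\delta_b$ for all $z$. Then, for $l,j\in\{0,1\}$,
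\[
|\partial_t^l\partial_x^j(p^1-p^2)(t,x,y)|\le C(\delta_a+\delta_b\sqrt t)\,t^{-l-j/2}g_{ct}(y-x),
\]
where $\partial_x$ is a one-sided derivative if necessary.
\end{lem}
\begin{proof}
With $u=a_1/a_2-1$, one has $\cL^1-\cL^2=u\cL^2+(b_1-b_2-ub_2)\partial$. The resolvent identity gives
\[
(G^1_\mu-G^2_\mu)(x,y)=-G^1_\mu(x,y)u(y)+\int G^1_\mu(x,z)\big[\mu u(z)+(b_1-b_2-ub_2)(z)\,\partial_z\big]G^2_\mu(z,y)\,dz.
\]
If $|\mu|\ge1/(2t)$, then $\ell\le\sqrt{2t}$ and $|u(z)|\le C\delta_a(1+|z-x|/\ell)$. By \eqref{G1},
\[
|\partial_x^j(G^1_\mu-G^2_\mu)(x,y)|\le C(\delta_a+\delta_b\sqrt t)\,\ell^{1-j}e_\ell(x-y).
\]
Multiply by $\mu^l$ and apply \eqref{inv} and Lemma \ref{lem:lap}.
\end{proof}

\begin{lem}\label{lem:sharp}
Let $f,f_1,f_2$ be even, bounded, continuous and integrable. Then $f^\sharp1=\int f$, the kernel $r(x)f^\sharp(x,y)$ is symmetric, and $f_1^\sharp f_2^\sharp=(f_1*f_2)^\sharp$.
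\end{lem}
\begin{proof}
The second term of $f^\sharp(x,y)$ is odd in $y$, which gives the first assertion. The symmetry is clear if $xy>0$, and otherwise $f^\sharp(x,y)=r(y)f(y-x)$.

For a bounded function $u$ with odd part $u_o$, put $\mathcal Tu=u+\theta u_o(|\cdot|)$. This map preserves the odd part, so $\mathcal T^{-1}u=u-\theta u_o(|\cdot|)$. Then
\begin{align*}
\mathcal T^{-1}(f*\mathcal Tu)(x)&=f*u(x)+\theta\big[f*(u_o(|\cdot|))-f*u_o\big](|x|)\\
&=f*u(x)+2\theta\int_0^\infty f(|x|+y)\,u_o(y)\,dy=f^\sharp u(x).
\end{align*}
Thus $f^\sharp$ is conjugate to convolution by $f$, and the last assertion follows.
\end{proof}

\begin{lem}\label{lem:bv}
Let $A=\cO(\delta)$ and let $\Theta$ be locally of bounded variation. Let $\varpi$ be $m$, $\bar m$, or $e_\ell(\cdot-x)$ with $\ell\ge\sqrt h/2$ and $c$ large enough. Then, for $h$ small,
\[
\iint\varpi(z)\,|A(z,w)|\,|\Theta(z)-\Theta(w)|\,dz\,dw\le C\delta\sqrt h\int\varpi\,|d\Theta|.
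\]
\end{lem}
\begin{proof}
In each case, $\varpi(z)|A(z,w)|\le C\delta\,\varpi(v)\,h^{-1/2}e_{\sqrt h}(z-w)$ for all $v$ between $z$ and $w$. Bound $|\Theta(z)-\Theta(w)|$ by the $|d\Theta|$-measure of the segment joining $z$ and $w$, and use Fubini's theorem. For fixed $v$, the integral of $h^{-1/2}e_{\sqrt h}(z-w)$ over the pairs whose segment contains $v$ is $h^{-1/2}\int|y|\,e_{\sqrt h}(y)\,dy\le C\sqrt h$.
\end{proof}

\end{document}
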